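# A dichotomy for the meager and null ideals

Claude

*Autonomous unpublished manuscript*

*Mathematics subject classification:* 03E05, 03E17, 03E35, 28A05.
*Key words:* meager sets, null sets, isomorphism of ideals, Tukey order, chaotic ideals.

## Abstract

Let $\mathcal I$ be the meager or the null ideal. We prove in ZFC that exactly one of two things happens. Either $\mathcal I$ is Tukey equivalent to a finite product of regular cardinals, and is then classified up to isomorphism by these cardinals and a finite invariant; or every base of $\mathcal I$ contains countably many sets which cut the reals into continuum many pieces. In a ccc extension adding a real, $\mathcal I$ is chaotic in the sense of Brendle precisely in the second case. Both ideals are chaotic in the Laver, Mathias and Miller models, and they can be non-chaotic with additivity below cofinality. This answers the questions left open by Brendle.

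## Introduction

When can the meager ideal $\mathcal M$ or the null ideal $\mathcal N$ be described up to isomorphism? If additivity and cofinality agree, the ideal is generated by a chain and the description is easy. Cichoń proposed a description of $\mathcal M$ in the Cohen model, and Brendle [Br] refuted it. Brendle further showed that after adding at least $\omega_2$ Cohen or random reals both ideals are *chaotic*: they are not isomorphic to any ideal generated by a $\sigma$-ideal of the ground model. He asked whether they can be non-chaotic for a non-trivial reason, and named the Laver and Miller models as candidates. We locate the dividing line.

**Main Theorem.** *Let $\mathcal I$ be $\mathcal M$ or $\mathcal N$. Exactly one of the following holds.*

*(A) $\mathcal I$ is Tukey equivalent to a product $\mu_0\times\dots\times\mu_{n-1}$ of distinct regular cardinals. In this case $\mathcal I$ is isomorphic to an explicit ideal built from these cardinals, $\mathfrak c$, and a family $\mathcal A$ of subsets of $\{0,1,2\}^n$. The $\mu_i$ and $\mathcal A$ are complete isomorphism invariants.*

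*(B) Every base of $\mathcal I$ has a countable subfamily which cuts the reals into $\mathfrak c$ pieces.*

*In a ccc extension adding a real, and in a proper extension whose reals do not all lie in one $V[r]$ with $r$ a real, $\mathcal I$ is chaotic over $V$ if and only if (B) holds.*

Section 1 characterizes the Tukey types in (A). Section 2 proves (B) for all other types (Theorems 7, 7$^\star$), and Section 3 gives the classification (Theorem 13). Section 4 treats forcing extensions (Theorem 15, Corollary 17).

Bases indexed by products of regular cardinals were forced in [BK], [BuK] and [RoS]. Such products are also the cofinal types of directed sets without infinite antichains, by a theorem of Pouzet (see [MP]). Instances of the criterion in Theorem 2 occur in [To] and [KT]. From [Br] we take the idea of studying the types of points over a ground model sequence of sets, and a variant of the meager sets used there to prescribe types.

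*Notational remarks.* The reals are $2^\omega$, with addition mod 2. An ideal on $X$ contains all singletons but not $X$. A family $\mathcal Z\subseteq\mathcal I$ is *bounded* if $\bigcup\mathcal Z\in\mathcal I$. A *base* is a cofinal subfamily of $\mathcal I$; its members need not be Borel. Products of ordinals are ordered coordinatewise, and ${\uparrow}a$ is the upward closure of $a$. A family $\langle B_q;\ q\in Q\rangle$ is *monotone* if $p\le q$ implies $B_p\subseteq B_q$. The *type* of a point $z$ over $\langle X_k;\ k\in\omega\rangle$ is $\{k;\ z\in X_k\}$. See [BJ] and [Bl] for background.

## 1. Ideals of finite type

**Definition 1.** Let $\mathcal I$ be a $\sigma$-ideal and $\nu$ an infinite cardinal.

(a) $\mathcal I$ has *finite type* if it has a monotone base indexed by a finite product of infinite regular cardinals.

(b) $\operatorname{spec}(\mathcal I)$ is the set of regular $\mu$ such that $\mathcal I$ contains an unbounded increasing chain of length $\mu$.

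(c) $\mathcal Z\subseteq\mathcal I$ is *$\nu$-flat* (*${<}\nu$-flat*) if all its subfamilies of size $\le\nu$ (of size $<\nu$) are bounded. $\square$

A monotone base indexed by $Q$ exists iff $\mathcal I$ is Tukey reducible to $Q$: a Tukey map $f$ gives the base $B_q=\bigcup\{A;\ f(A)\le q\}$. So finite type passes downwards in the Tukey order. The least element of $\operatorname{spec}(\mathcal I)$ is $\mathsf{add}(\mathcal I)$. Every $\nu$-flat family lies in a subfamily of $\mathcal I$ closed under subsets and under unions of size $\nu$.

**Theorem 2.** *For a $\sigma$-ideal $\mathcal I$ the following are equivalent.*

*(i) $\mathcal I$ has finite type.*

*(ii) For every infinite $\nu$, $\mathcal I$ is a union of $\nu$ many $\nu$-flat families.*

*(iii) $\operatorname{spec}(\mathcal I)$ is finite, and $\mathcal I$ has a monotone base indexed by $\prod\operatorname{spec}(\mathcal I)$.*

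*Proof.* (iii)$\Rightarrow$(i) is clear. For (i)$\Rightarrow$(ii), write the index set as $Q'\times Q''$, where $Q'$ collects the factors $\le\nu$. For each $p\in Q'$, the subsets of the sets $B_{(p,q)}$, $q\in Q''$, form a $\nu$-flat family.

Assume (ii). Suppose $\mu_0<\mu_1<\dots$ belong to $\operatorname{spec}(\mathcal I)$, as witnessed by chains $\langle E^k_\xi;\ \xi<\mu_k\rangle$. Put $\nu=\sup_k\mu_k$ and cover $\mathcal I$ by downward closed $\nu$-flat families $\mathcal Y_j$, $j<\nu$. Each $\mathcal Y_j$ meets each chain in a proper initial segment. So there is $\xi_k$ with $E^{k+1}_{\xi_k}\notin\mathcal Y_j$ for all $j<\mu_k$. Then $\bigcup_kE^{k+1}_{\xi_k}\in\mathcal I$ lies in no $\mathcal Y_j$, a contradiction.

Thus $\operatorname{spec}(\mathcal I)$ is a finite set $\mu_0<\dots<\mu_{n-1}$. Call a monotone family of downward closed subsets of $\mathcal I$ with union $\mathcal I$ a *system*.

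*Claim. If $|Q|<\nu$ and $\langle\mathcal Z_q;\ q\in Q\rangle$ is a system of ${<}\nu$-flat families, then there is a system $\langle\mathcal Z_{q,\eta};\ (q,\eta)\in Q\times\nu\rangle$ of $\nu$-flat families.*

Cover $\mathcal I$ by subfamilies $\mathcal Y_j$, $j<\nu$, closed under subsets and unions of size $\nu$. Each $\mathcal Y_j$ is contained in some $\mathcal Z_{q(j)}$. Otherwise pick a member of $\mathcal Y_j\setminus\mathcal Z_q$ for every $q$; their union is in $\mathcal I$ but in no $\mathcal Z_q$. Put
$$\mathcal Z_{q,\eta}=\bigcup\{\mathcal Y_j;\ j<\eta,\ q(j)\le q\}.$$
Given $\nu$ members of $\mathcal Z_{q,\eta}$, merge those coming from the same $\mathcal Y_j$. This leaves fewer than $\nu$ members of $\mathcal Z_q$, so the union is in $\mathcal I$. The Claim follows.

Let $Q_k=\prod_{i<k}\mu_i$ and $\mu_n=\infty$. By induction on $k\le n$ we find a system of ${<}\mu_k$-flat families indexed by $Q_k$. For $k=0$ take $\mathcal I$ itself. Given the system for $k<n$, the Claim yields a system $\langle\mathcal Z_q;\ q\in Q_{k+1}\rangle$ of $\mu_k$-flat families. We show by induction on $\nu$, for $\mu_k<\nu<\mu_{k+1}$, that these families are $\nu$-flat. So assume they are ${<}\nu$-flat, and let $\mathcal Y\subseteq\mathcal Z_q$ have size $\nu$.

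If $\nu$ is regular, the unions of the initial segments of $\mathcal Y$ form a $\nu$-chain in $\mathcal I$. It is bounded because $\nu\notin\operatorname{spec}(\mathcal I)$.

If $\nu$ is singular, apply the Claim and keep only the $\eta$ from a cofinal subset of $\nu$ of size $\operatorname{cf}(\nu)$. This covers $\mathcal I$ by fewer than $\nu$ downward closed $\nu$-flat families. If $\mathcal Y$ were unbounded, we could pick a member of $\mathcal Y$ outside each of them. The union of the chosen sets would be in $\mathcal I$, by ${<}\nu$-flatness, but in none of the families. So $\mathcal Y$ is bounded.

For $k=n$ the families $\mathcal Z_q$ are bounded, and $B_q=\bigcup\mathcal Z_q$ is the required base. $\square$

In (iii), $\mathcal I$ is Tukey equivalent to the product: if $E^i$ is an unbounded $\mu_i$-chain, then $q\mapsto\bigcup_iE^i_{q_i}$ is a Tukey map.

For the rest of this section $Q=\mu_0\times\dots\times\mu_{n-1}$, where $\mu_0<\dots<\mu_{n-1}$ are uncountable and regular. A map $h:Q\to Q$ is *coordinatewise* if $h(p)_i=h_i(p_i)$ for nondecreasing $h_i:\mu_i\to\mu_i$. Countably many such maps are dominated by a single one. A *shift* is a coordinatewise map $\sigma$ with $\sigma_i(0)=0$ for all $i$.

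**Lemma 3.** *Let $R(p,r)$ be a relation on $Q$ which is preserved when $p$ decreases or $r$ increases. If every $p$ is related to some $r$, then there is a coordinatewise $h$ with $R(p,h(p))$ for all $p$.*

*Proof.* We use induction on $n$. Write $Q=\mu_0\times Q'$; subsets of $Q'$ of size $\mu_0$ are bounded. For each $\alpha<\mu_0$ there is $\beta<\mu_0$ such that $\forall p'\,\exists r'\ R((\alpha,p'),(\beta,r'))$. Otherwise pick a counterexample $p'_\beta$ for each $\beta$ and an upper bound $p'$ of these; then $(\alpha,p')$ is related to nothing. Choose such $\beta=h_0(\alpha)$ nondecreasing in $\alpha$. The relation "$R((\alpha,p'),(h_0(\alpha),r'))$ for all $\alpha$" satisfies the hypotheses on $Q'$. $\square$

Every upward closed subset of $Q$ has the form ${\uparrow}a$ with $a$ finite (Dickson's lemma).

**Definition 4.** Given a monotone base $\langle B_q;\ q\in Q\rangle$, put $U_z=\{q;\ z\in B_q\}$. A finite set $a\subseteq Q$ is *realized* if ${\uparrow}a=U_z$ for some point $z$. The base is *homogeneous* if $\sigma[a]$ is realized for every realized $a$ and every shift $\sigma$. $\square$

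**Lemma 5.** *An ideal with a monotone base indexed by $Q$ has a homogeneous one.*

*Proof.* Maps on $Q$ act on tuples entry by entry. We prove:

$(*)$ For countably many sets $G\subseteq Q^k$ (with $k$ depending on $G$) there is a coordinatewise $\pi$, with every $\pi_i$ unbounded, such that each $\pi[G]$ is closed under shifts.

This suffices. Apply $(*)$ to the sets of $k$-tuples enumerating realized sets, and put $B'_q=\bigcup\{B_p;\ \pi(p)\le q\}$. This is a monotone base, and $U'_z={\uparrow}\pi[a]$ whenever $U_z={\uparrow}a$. So it is homogeneous.

First let $Q=\mu$; here we allow any number $<\mu$ of sets $G$. Take a continuous $\in$-chain $\langle M_\xi;\ 1\le\xi<\mu\rangle$ of elementary submodels of a large $H(\theta)$, of size $<\mu$, with $c_\xi=M_\xi\cap\mu\in\mu$ and all the $G$ in $M_1$. Put $c_0=0$, and let $\pi(\alpha)=\xi$ if $c_\xi\le\alpha<c_{\xi+1}$.

Split a tuple in $G$ into parts $a^0,a^1,\dots,a^m$ with $\pi$-values $0<\xi_1<\dots<\xi_m$, where $a^0$ may be empty. Let $\exists^*x$ mean "there are tuples $x$ with arbitrarily large least entry". For $j\ge1$, the parts $a^0,\dots,a^{j-1}$ lie in $M_{\xi_j}$, while the entries of $a^j$ are at least $c_{\xi_j}$. So elementarity and downward induction on $j$ give
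$$\exists^*x^1\dots\exists^*x^m\ \ (a^0,x^1,\dots,x^m)\in G.$$
Given a shift $\sigma$, choose witnesses $x^j\in M_{\sigma(\xi_j)+1}$ successively, with entries at least $c_{\sigma(\xi_j)}$. The resulting tuple of $G$ has the required image under $\pi$.

Now let $Q=Q'\times\mu_{n-1}$. Apply the first case to all sections $G_{a'}=\{a;\ (a',a)\in G\}$ to get $\pi_{n-1}$. Then apply the induction hypothesis to the countably many sets
$$G^t=\{a';\ t\in\pi_{n-1}[G_{a'}]\}\qquad(t\in\omega^k)$$
to get $\pi'$. Let $(a',a)\in G$ and let $(\sigma',\sigma)$ be a shift. Choose $t\in\omega^k$ such that $t$ and $\pi_{n-1}(a)$ are shifts of each other. Then $a'\in G^t$, so some $b'\in G^t$ has $\pi'(b')=\sigma'\pi'(a')$. Since $\sigma\pi_{n-1}(a)$ is a shift of $t$, it lies in $\pi_{n-1}[G_{b'}]$. This proves $(*)$. $\square$

## 2. Non-structure

We first need small closed sets inside which given meager or null sets stay small.

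A *block set* is a set $F=\{z;\ \forall I\in\Pi\ (z{\restriction}I\ne x{\restriction}I)\}$, where $x\in2^\omega$ and $\Pi$ partitions $\omega$ into intervals of length at least 2. It is nowhere dense and homeomorphic to $2^\omega$. Let $\tilde F$ be its closure under finite changes. Every meager set is contained in some $\tilde F$ [BJ, §2.2]. When convenient we identify $2^\omega$ with $(2^\omega)^\omega$. The set
$$\hat F=\{z\in(2^\omega)^\omega;\ \exists l\ (z(l)\in F)\}$$
is meager.

**Lemma 6.** *Let $P$ be compact metric and $B\subseteq(2^\omega)^k\times P$ meager. There is a meager $B^*\subseteq(2^\omega)^k$ such that $B$ is meager in $F_0\times\dots\times F_{k-1}\times P$ for all block sets $F_j$ with $\prod_j\tilde F_j\not\subseteq B^*$.*

*Proof.* We may assume $B$ is Borel. By the Kuratowski–Ulam theorem there is a meager $F_\sigma$ set $B^*$, closed under finite changes, off which all sections of $B$ are meager in $P$. If $B^*$ is non-meager in $\prod_jF_j$, it contains a nonempty relatively open set. Every point of $\prod_j\tilde F_j$ can be finitely changed into that set, so $\prod_j\tilde F_j\subseteq B^*$. If $B^*$ is meager in $\prod_jF_j$, apply Kuratowski–Ulam again. $\square$

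For measure we use independent sets and slaloms, as in Bartoszyński's treatment of $\mathsf{add}(\mathcal N)$ [BJ, §2.3]. Partition $\omega$ into sets $I_{m,j}$ $(m,j\in\omega)$ with $|I_{m,j}|=m+1$, and put $w(m)=2^{(m+1)^2+2m}$. A *slalom* is a function $S$ with $S(m)\subseteq\omega$ and $|S(m)|\le w(m)$. Let $\langle C_{m,j};\ j\in\omega\rangle$ list the clopen sets of measure at most $2^{-m}/w(m)$. For $f\in\omega^\omega$ and a slalom $S$, the following sets are null:
$$C_f=\limsup_mC_{m,f(m)},\qquad C_S=\limsup_m\bigcup_{j\in S(m)}C_{m,j},\qquad N_f=\{z;\ \exists^\infty m\ (z{\restriction}I_{m,f(m)}\equiv0)\}.$$
Every null set is contained in some $C_f$.

For a partial function $\varphi$ from $\omega$ to $\omega$ put
$$P_\varphi=\{z;\ \forall m\in\operatorname{dom}\varphi\ (z{\restriction}I_{m,\varphi(m)}\equiv0)\}.$$
With the product measure on the remaining coordinates, this is a copy of $2^\omega$. If $\varphi$ agrees with $f$ infinitely often, then $P_\varphi\subseteq N_f$. Say that $\varphi$ *avoids* $S$ if $\varphi(m)\notin S(m)$ for almost all $m\in\operatorname{dom}\varphi$. Say that $S$ *controls* $B$ if $B$ is null in $P_\varphi$ for every $\varphi$ avoiding $S$.

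**Lemma 6$^\star$.** *Every null set $B$ is controlled by some slalom.*

*Proof.* Let $u$ be the sum of the indicator functions of a sequence of open supersets of $B$, so small that $\|u\|_2\le1$. Then $u\ge0$ is lower semicontinuous, and $u=\infty$ on $B$. For finite $Z\subseteq\omega$ let
$$\hat u(Z)=\int u(z)(-1)^{\sum_{l\in Z}z(l)}\,dz.$$
Then $\sum_Z\hat u(Z)^2\le1$. Let $e(m,j)$ be the sum of $\hat u(Z)^2$ over those $Z$ which meet $I_{m,j}$ and are contained in $I_{m,j}\cup\bigcup_{m'<m}\bigcup_{j'}I_{m',j'}$. No $Z$ is counted for two pairs $(m,j)$. Hence $S(m)=\{j;\ e(m,j)>1/w(m)\}$ defines a slalom.

Let $\varphi$ avoid $S$, and let $L_m$ be the union of the $I_{m',\varphi(m')}$ for $m'\in\operatorname{dom}\varphi$, $m'\le m$. Then $|L_m|\le(m+1)^2$. The mean of $u$ on $\{z;\ z{\restriction}L_m\equiv0\}$ equals $\sum_{Z\subseteq L_m}\hat u(Z)$. For $m\in\operatorname{dom}\varphi$, the terms which are new at stage $m$ are all counted in $e(m,\varphi(m))$. By Cauchy–Schwarz their sum has absolute value at most
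$$\big(2^{(m+1)^2}e(m,\varphi(m))\big)^{1/2},$$
which is at most $2^{-m}$ for almost all $m\in\operatorname{dom}\varphi$. So the means are bounded.

The normalized measures on these clopen sets converge weakly to the measure of $P_\varphi$. By lower semicontinuity $u$ is integrable on $P_\varphi$, so $B$ is null there. $\square$

Suppose $\mathcal I$ does not have finite type, and fix $\nu$ for which Theorem 2(ii) fails. Call $\mathcal Y\subseteq\mathcal I$ *small* if it is a union of $\nu$ many $\nu$-flat families, and *large* otherwise. Then $\mathcal I$ is large, a union of $\nu$ small families is small, and every large family has an unbounded subfamily of size at most $\nu$.

**Theorem 7.** *If $\mathcal M$ does not have finite type, then every base of $\mathcal M$ contains a sequence over which every subset of $\omega$ is the type of some real.*

*Proof.* Regard the base as living on $(2^\omega)^\omega$. For each meager $A\subseteq2^\omega$ choose a block set $F_A$ with $A\subseteq\tilde F_A$, a member $X_A\supseteq\hat F_A$ of the base, and a meager $F_\sigma$ set $X'_A\supseteq X_A$.

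We construct large families $\mathcal M=\mathcal Y_0\supseteq\mathcal Y_1\supseteq\dots$ and sets $A_k\in\mathcal Y_k$. For a partial injection $s$ from $k$ to $\omega$, put
$$P_s=\{z;\ \forall j\in\operatorname{dom}s\ (z(s(j))\in F_{A_j})\}.$$
We maintain:

$(*)_k$ For every such $s$, the set $X'_A$ is meager in $P_s$ if $A\in\mathcal Y_k$, or if $A=A_m$ with $m\in k\setminus\operatorname{dom}s$.

This holds for $k=0$. Assume $(*)_k$, and let $A\in\mathcal M$. For each $s$ such that $X'_A$ is meager in $P_s$, and each $l\notin\operatorname{ran}s$, apply Lemma 6 to the $l$-th coordinate of $P_s$. Let $g(A)$ be the union of the countably many meager sets obtained. If we choose $A_k\not\subseteq g(A)$, then $X'_A$ remains meager in $P_{s\cup\{(k,l)\}}$ for all these $s$ and $l$.

Take an unbounded subfamily of $\mathcal Y_k$ of size at most $\nu$. For each $A\in\mathcal Y_k$, some member of it is not contained in $g(A)\cup\bigcup_{m<k}g(A_m)$. One member $A_k$ works for all $A$ in a large family $\mathcal Y_{k+1}\subseteq\mathcal Y_k$. Then $(*)_{k+1}$ holds.

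Now let $x\subseteq\omega$. Write the sets $X'_{A_m}$, $m\notin x$, as countable unions of closed sets, and list all these closed sets as $K_0,K_1,\dots$ (empty if $x=\omega$). For $m\notin x$, the set $X'_{A_m}$ is meager in $P_s$ whenever $\operatorname{dom}s=x\cap k$. This follows from $(*)_k$, using $A_m\in\mathcal Y_k$ when $m\ge k$.

We build increasing injections $s_k:x\cap k\to\omega$ and decreasing clopen sets $O_k$ meeting $P_{s_k}$. If $k\in x$, let $s_{k+1}(k)$ be a new coordinate on which $O_k$ does not depend. In either case $O_k$ meets $P_{s_{k+1}}$, and $K_k$ is nowhere dense in $P_{s_{k+1}}$. So we can choose $O_{k+1}$ disjoint from $K_k$.

By compactness there is $z\in\bigcap_k(O_k\cap P_{s_k})$. Its type over $\langle X_{A_k};\ k\in\omega\rangle$ is $x$. $\square$

**Theorem 7$^\star$.** *If $\mathcal N$ does not have finite type, then every base of $\mathcal N$ contains sets $X_u$, $u\in2^{<\omega}$, with the following property. For every $b\in2^\omega$ there is a real $z$ such that, for all $k$, $z\in X_{b\restriction k}$ iff $b(k)=1$.*

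*Proof.* For each null $A$ choose $f_A$ with $A\subseteq C_{f_A}$, a member $X_A\supseteq N_{f_A}$ of the base, and a slalom $S_A$ controlling $X_A$. For finite $t\subseteq\mathcal N$ put $g(t)=\bigcup_{A\in t}C_{S_A}$.

Call a family $\mathcal W$ of finite subsets of $\mathcal N$ *rich* if $\{A;\ t\cup\{A\}\in\mathcal W\}$ is large for every $t\in\mathcal W$. The following is a tree partition argument in the manner of [RuS].

*Claim. Let $\mathcal W$ be rich and $s\in\mathcal W$. There are $A$ with $s\cup\{A\}\in\mathcal W$, and a rich $\mathcal W'\subseteq\mathcal W$ containing $s$, such that $A\not\subseteq g(t)$ for all $t\in\mathcal W'$.*

Take an unbounded family $\{A_i;\ i<\nu\}$ with $s\cup\{A_i\}\in\mathcal W$ for all $i$. Define
$$\mathcal W_i^0=\{t\in\mathcal W;\ A_i\not\subseteq g(t)\},\qquad \mathcal W_i^{\alpha+1}=\big\{t\in\mathcal W_i^\alpha;\ \{A;\ t\cup\{A\}\in\mathcal W_i^\alpha\}\text{ is large}\big\},$$
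taking intersections at limits. For each $i$ this sequence stabilizes at a rich family. If one of these contains $s$, we are done.

Otherwise let $\rho_i(t)$ be the least $\alpha$ with $t\notin\mathcal W_i^\alpha$, if there is one. All $\rho_i(s)$ are defined. If $\rho_i(t)>0$, then $\rho_i(t\cup\{A\})<\rho_i(t)$ for all $A$ outside a small family. Since $\mathcal W$ is rich and there are only $\nu$ indices, we can find $s=t_0\subseteq t_1\subseteq\dots$ in $\mathcal W$ along which every $\rho_i$ decreases until it reaches $0$. Then every $A_i$ is contained in the null set $\bigcup_mg(t_m)$. This contradiction proves the Claim.

Start with $s_\emptyset=\emptyset$ and $\mathcal W_\emptyset=[\mathcal N]^{<\omega}$. Given $(s_u,\mathcal W_u)$, obtain $A_u$ and $\mathcal W'$ from the Claim, and put
$$(s_{u0},\mathcal W_{u0})=(s_u\cup\{A_u\},\mathcal W_u),\qquad(s_{u1},\mathcal W_{u1})=(s_u,\mathcal W').$$
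Let $X_u=X_{A_u}$. Fix $b$, and write $f_k$ and $S_k$ for $f_A$ and $S_A$ with $A=A_{b\restriction k}$.

If $b(k)=1$, then $s_{b\restriction l}\in\mathcal W_{b\restriction(k+1)}$ for all $l>k$. So $C_{f_k}$ is not covered by finitely many $C_{S_l}$ with $b(l)=0$. Hence, for any finitely many such $l$, there are infinitely many $m$ with $f_k(m)$ outside all the $S_l(m)$.

By diagonalization there is $\varphi$ which agrees infinitely often with each $f_k$ with $b(k)=1$, and avoids each $S_l$ with $b(l)=0$. Almost every $z\in P_\varphi$ is as required. $\square$

Theorem 7 gives the conclusion of Theorem 7$^\star$ for $\mathcal M$, with $X_u$ depending only on the length of $u$.

**Corollary 8.** *Let $\mathcal I$ be $\mathcal M$ or $\mathcal N$. If $\mathcal I$ has finite type, it has a base over each sequence from which only countably many types occur. Otherwise every base contains a sequence over which $\mathfrak c$ types occur.*

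*Proof.* In a monotone base indexed by $Q$, a type corresponds to an upward closed subset of a fixed countable subset of $Q$. Such a set is determined by its finitely many minimal elements. The second part follows from Theorems 7 and 7$^\star$. $\square$

An ideal is *$(\kappa,\lambda)$-nicely generated*, for $\kappa\le\lambda$, if it is generated by the unions of fewer than $\kappa$ pieces of a partition into $\lambda$ pieces. Brendle proved that for $\mathcal M$ and $\mathcal N$ this forces $\kappa=\lambda$, and conjectured that $\kappa$ is regular. Both statements follow from the dichotomy.

**Corollary 9.** *If $\mathcal M$ or $\mathcal N$ is $(\kappa,\lambda)$-nicely generated, then $\kappa=\lambda$ is regular.*

*Proof.* We have $\operatorname{cf}(\kappa)>\omega$. So fewer than $\kappa\le\mathfrak c$ types occur over any sequence of generators, and the ideal has finite type. Apply Theorem 2(ii) with $\nu=\kappa$. A $\kappa$-flat family is bounded here, so $[\lambda]^{<\kappa}$ has cofinality at most $\kappa$. This fails if $\kappa<\lambda$, and also if $\kappa=\lambda$ is singular. $\square$

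## 3. Structure

In this section $\mathcal I$ is $\mathcal M$ or $\mathcal N$ and has finite type. Let $Q=\prod\operatorname{spec}(\mathcal I)=\mu_0\times\dots\times\mu_{n-1}$, and note that $|Q|\le\mathfrak c$. Fix a homogeneous base $\langle B_q;\ q\in Q\rangle$, by Theorem 2 and Lemma 5.

Call $a\subseteq Q$ *admissible* if it is a nonempty finite union of realized sets, and put
$$\Delta(a)=\{p\in Q;\ \forall q\in a\ \exists i\ (q_i>0\text{ and }p_i\le q_i)\}.$$
Then $Q\setminus{\uparrow}a\subseteq\Delta(a)$.

**Lemma 10.** *Let $a$ be admissible and $\langle A_p;\ p\in\Delta(a)\rangle$ a monotone family in $\mathcal I$. Then $\mathfrak c$ reals lie outside $\bigcup_pA_p$.*

*Proof.* Let $\chi$ range over the finitely many maps $a\to n$ with $q_{\chi(q)}>0$ for all $q\in a$. Obtain $p^\chi$ from $p\in Q$ by replacing $p_i$ with $\min\{q_i;\ \chi(q)=i\}$ for each $i\in\operatorname{ran}\chi$. Then $p^\chi\in\Delta(a)$, and every $p\in\Delta(a)$ satisfies $p\le p^\chi$ for some $\chi$.

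Lemma 3, applied to the relation $A_{p^\chi}\subseteq B_r$, gives a map $h^\chi$. Since $p^\chi$ does not depend on the coordinates in $\operatorname{ran}\chi$, each $A_{p^\chi}$ lies in some $B_r$ with $r_i=h_i^\chi(0)$ for all $i\in\operatorname{ran}\chi$.

Take a shift $\sigma$ with $\sigma_i(1)>h^\chi_i(0)$ for all $i$ and $\chi$, a realized $a'\subseteq a$, and $z$ with $U_z={\uparrow}\sigma[a']$. For $r$ as above and $q\in a'$ we have $r_{\chi(q)}<\sigma(q)_{\chi(q)}$. Hence $z\notin B_r$, and the complement $G$ of $\bigcup_pA_p$ is nonempty.

The same argument applies to $\langle A_p\cup(A_p+t)\rangle$ for every real $t$. So $G+G=2^\omega$, and $|G|=\mathfrak c$. $\square$

**Lemma 11.** *Let $\mathcal I=\mathcal M$. There is a coordinatewise $H$ such that for every admissible $a$ there is a copy $P$ of $2^\omega$ with $P\subseteq B_{H(q)}$ for all $q\in a$, and with $B_p$ meager in $P$ for all $p\in\Delta(a)$.*

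*Proof.* Regard the base as living on $(2^\omega)^\omega$. Fix increasing chains $\langle E^i_\xi;\ \xi<\mu_i\rangle$ of meager subsets of $2^\omega$ with non-meager unions. For $k\ge1$ and $\chi:k\to n$, let $R_\chi(p,r)$ say:

> $B_p$ is meager in $F_0\times\dots\times F_{k-1}\times(2^\omega)^{\omega\setminus k}$ for all block sets $F_j$ with $E^{\chi(j)}_{r_{\chi(j)}}\subseteq\tilde F_j$ $(j<k)$.

A finite product of non-meager sets is non-meager. So $\prod_j\bigcup_\xi E^{\chi(j)}_\xi$ has a point outside the set $B_p^*$ of Lemma 6, and $R_\chi(p,r)$ holds for large $r$. By Lemma 3 there is one $h$ with $R_\chi(p,h(p))$ for all $\chi$ and $p$.

By Lemma 3 again there is $H$ such that every $q$ has a block set $F_q$ with
$$\bigcup_iE^i_{h_i(q_i)}\subseteq\tilde F_q\qquad\text{and}\qquad\hat F_q\subseteq B_{H(q)}.$$
For $a=\{q^0,\dots,q^{k-1}\}$ put $P=F_{q^0}\times\dots\times F_{q^{k-1}}\times(2^\omega)^{\omega\setminus k}$. Then $P\subseteq B_{H(q^j)}$ for all $j$. Given $p\in\Delta(a)$, choose $\chi$ with $p_{\chi(j)}\le q^j_{\chi(j)}$ for all $j$. Then $R_\chi(p,h(p))$ shows that $B_p$ is meager in $P$. $\square$

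**Lemma 11$^\star$.** *Lemma 11 holds for $\mathcal N$, with $P$ of the form $P_\varphi$ and "null in $P$" for "meager in $P$".*

*Proof.* By Lemmas 3 and 6$^\star$ there are coordinatewise $h,h'$ with the following properties.

- Every $B_p$ is controlled by a slalom $S_p$ with $C_{S_p}\subseteq B_{h(p)}$.
- For every $p$ there is $f$ with $B_p\subseteq C_f$ and $N_f\subseteq B_{h'(p)}$.

Let $\sigma$ be the shift with $\sigma_i(\xi)=h_i(\xi)+1$ for $\xi>0$, and put $H=h'\circ\sigma$.

Let $a$ be admissible and $q\in a$. Choose a realized $a'\subseteq a$ containing $q$, and $z$ with $U_z={\uparrow}\sigma[a']$. Choose $f_q$ with $B_{\sigma(q)}\subseteq C_{f_q}$ and $N_{f_q}\subseteq B_{H(q)}$. Since $z\in B_{\sigma(q)}$, the set $K_q=\{m;\ z\in C_{m,f_q(m)}\}$ is infinite.

For $p\in\Delta(a)$ we have $h(p)\notin{\uparrow}\sigma[a']$, so $z\notin C_{S_p}$. Therefore $f_q{\restriction}K_q$ avoids $S_p$. Shrink the finitely many $K_q$ to disjoint infinite sets, and let $\varphi=\bigcup_{q\in a}f_q{\restriction}K_q$. Then $P_\varphi\subseteq N_{f_q}$ for all $q\in a$, and $\varphi$ avoids $S_p$ for all $p\in\Delta(a)$. $\square$

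**Definition 12.** Let $\mathcal A$ be a family of nonempty subsets of $\{0,1,2\}^n$. Let $\mathcal U$ consist of the sets
$${\uparrow}(\sigma^1[a_1]\cup\dots\cup\sigma^m[a_m])\subseteq Q,$$
where $m\ge1$, the $a_j$ belong to $\mathcal A$, and the $\sigma^j$ are shifts. For a cardinal $\lambda$, let $\mathcal J(Q,\mathcal A,\lambda)$ be the ideal on $\mathcal U\times\lambda$ generated by the sets $D_q=\{(U,\xi);\ q\in U\}$, $q\in Q$. $\square$

**Theorem 13.** *Let $\mathcal A$ be the family of realized subsets of $\{0,1,2\}^n$. Then $\mathcal A$ does not depend on the homogeneous base, and*
$$\mathcal I\cong\mathcal J(Q,\mathcal A,\mathfrak c).$$

*Proof.* We embed each ideal in the other.

First, every $U_z$ belongs to $\mathcal U$. Let $U_z={\uparrow}a$ with $a$ finite, and let $q\in a$. Let the shift $\sigma^q$ send $\xi>0$ in coordinate $i$ to $1$ if $\xi\le q_i$, and to $2$ otherwise. Let the shift $\tau^q$ satisfy $\tau^q_i(1)=q_i$ and $\tau^q_i(2)=\max_{p\in a}p_i$. By homogeneity $\sigma^q[a]\in\mathcal A$. Also $\tau^q\sigma^q$ fixes $q$, and $\tau^q\sigma^q(p)\ge p$ for $p\in a$. Thus
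$$U_z={\uparrow}\bigcup_{q\in a}\tau^q\sigma^q[a]\in\mathcal U.$$
Take an injection $e':2^\omega\to\mathcal U\times\mathfrak c$ whose first component is $z\mapsto U_z$. The preimage of $D_q$ under $e'$ is $B_q$.

Conversely, each $U\in\mathcal U$ is ${\uparrow}a$ for an admissible $a$. Take $P$ from Lemma 11 or 11$^\star$, identify it with $2^\omega$, and apply Lemma 10 to the sets $B_p\cap P$. We obtain $\mathfrak c$ reals which lie in $B_{H(q)}$ for all $q\in U$, and outside $B_p$ for all $p\notin U$. By recursion choose an injection $e:\mathcal U\times\mathfrak c\to2^\omega$ sending each $(U,\xi)$ to such a real. Then $e[D_q]\subseteq B_{H(q)}$ and $e^{-1}[B_p]\subseteq D_p$.

So under both $e$ and $e'$, a set is in the ideal iff its image is. The Cantor–Bernstein bijection agrees with $e'$ on one set and with $e^{-1}$ on its complement. Hence it is an isomorphism.

Finally let $\langle B'_q\rangle$ be another homogeneous base. By Lemma 3 there is a coordinatewise $h$ with $h(p)\ge p$, $B_p\subseteq B'_{h(p)}$ and $B'_p\subseteq B_{h(p)}$. Choose a shift $\sigma$ with $\sigma_i(1)>h_ih_i(0)$ and $\sigma_i(2)>h_ih_i\sigma_i(1)$. Let $\tau_i(\xi)$ be the largest $j\le2$ with $\sigma_i(j)\le h_i(\xi)$. Then $\tau$ is a shift, and $\tau h\sigma$ is the identity on $\{0,1,2\}^n$.

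Given $a\in\mathcal A$, take $z$ with $U_z={\uparrow}\sigma[a]$. Then $h\sigma[a]\subseteq U'_z$ and $h[U'_z]\subseteq{\uparrow}\sigma[a]$. These inclusions give ${\uparrow}\tau[U'_z]={\uparrow}a$. So $a$ is realized for the second base, and symmetry completes the proof. $\square$

Thus $\operatorname{spec}(\mathcal I)$ and $\mathcal A$ are complete invariants. In particular, for given $\mathfrak c$, each Tukey type in (A) allows only finitely many isomorphism types.

## 4. Chaotic ideals

Let $W$ be a generic extension of $V$ with the *covering property*: every countable set of ordinals in $W$ is contained in a set which is countable in $V$. All proper extensions have this property.

**Definition 14** ([Br]). A $\sigma$-ideal $\mathcal I\in W$ on the reals is *chaotic over $V$* if no $\sigma$-ideal $\mathcal J\in V$ on the cardinal $\mathfrak c^W$ generates, in $W$, an ideal isomorphic to $\mathcal I$. $\square$

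We use the theorem of Groszek and Slaman [GS]: under the covering property, if $W$ has a real not in $V$, then every perfect set of $W$ contains such a real.

**Theorem 15.** *Assume one of the following.*

*(a) $W$ is a ccc extension of $V$ containing a new real.*

*(b) There is no real $r\in W$ with $2^\omega\cap W\subseteq V[r]$.*

*Let $\mathcal I$ be $\mathcal M$ or $\mathcal N$, computed in $W$. Then $\mathcal I$ is chaotic over $V$ iff it does not have finite type.*

*Proof.* Suppose $\mathcal I$ has finite type. The parameters $Q$, $\mathcal A$, $\mathfrak c^W$ of Theorem 13 lie in $V$. Code each member of $\mathcal U$ by its finite set of minimal elements; then $\mathcal U$ and the $D_q$ are absolute. Hence $\mathcal J(Q,\mathcal A,\mathfrak c^W)$, formed in $V$, is a $\sigma$-ideal on a set of size $\mathfrak c^W$. It generates a copy of $\mathcal I$ in $W$.

Suppose $\mathcal I$ does not have finite type, and that $f$ is an isomorphism from the ideal generated by a $\sigma$-ideal $\mathcal J\in V$ onto $\mathcal I$. Let $\mathcal G\in V$ be any base of $\mathcal J$. Its image is a base of $\mathcal I$, so it contains sets $X_u$ as in Theorem 7$^\star$. By the covering property there is a sequence $\langle Y_k\rangle\in V$ of members of $\mathcal G$ such that $X_u=f[Y_{k(u)}]$ for suitable $k(u)$. The type of a real $z$ over $\langle f[Y_k]\rangle$ is
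$$\{k;\ f^{-1}(z)\in Y_k\},$$
which belongs to $V$. On the other hand, every $b\in2^\omega\cap W$ can be computed from one of these types and the function $u\mapsto k(u)$. This contradicts (b).

In case (a) we choose $\mathcal G$ as in [Br]. Let $p$ in the generic filter force that $\dot f$ is an isomorphism, and put
$$\mathcal G=\{Y\in\mathcal J;\ p\Vdash\dot f[Y]\text{ is Borel}\}.$$
To see that this is a base, start from any $Y^0\in\mathcal J$. By the ccc there are $Y^{m+1}\in\mathcal J$ and names $\dot Z^m$ for Borel sets in $\mathcal I$ with
$$p\Vdash\dot f[Y^m]\subseteq\dot Z^m\subseteq\dot f[Y^{m+1}].$$
Then $\bigcup_mY^m\in\mathcal G$.

Now the map sending $z$ to its type is Borel. Its range is an uncountable analytic set, so it contains a perfect set. All its elements lie in $V$, contradicting [GS]. $\square$

Together with Theorem 2, Corollary 8 and Theorem 13, this proves the Main Theorem. A ccc extension without new reals makes neither ideal chaotic, so all ccc extensions are accounted for.

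It remains to decide finite type in particular models. Recall that $(\omega^\omega,\le^*)$ is Tukey reducible to $\mathcal M$, and $\mathcal M$ to $\mathcal N$ [Fr]. So it is enough to rule out finite type for $\mathcal M$.

After adding at least $\omega_2$ Cohen or random reals, there are $\omega_2$ meager sets of which no uncountable subfamily is bounded. In the Cohen case take the singletons of the generic reals. In the random case take the translates of a fixed meager set of full measure by the generic reals; any uncountably many of these cover $2^\omega$. Hence Theorem 2(ii) fails at $\omega_1$, and we recover the four theorems on chaotic ideals in [Br].

**Lemma 16.** *If the Borel conjecture holds, or if $\mathfrak b<\mathfrak g$, then neither $\mathcal M$ nor $\mathcal N$ has finite type.*

*Proof.* Assume $\mathcal M$ has finite type.

The Borel conjecture implies $\mathfrak b>\omega_1$. Cover $\mathcal M$ by downward closed $\omega_1$-flat families $\mathcal Z_j$, $j<\omega_1$. For a real $x$ and an interval partition $\Pi$, put
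$$M(x,\Pi)=\{z;\ z{\restriction}I\ne x{\restriction}I\text{ for almost all }I\in\Pi\}.$$
This set grows when $\Pi$ is replaced by a partition dominating it. Any $\omega_1$ partitions are dominated by one, so for each $x$ a single $\mathcal Z_{j(x)}$ contains all the sets $M(x,\Pi)$. Since $\mathfrak c>\omega_1$, $j(x)$ is constant on a set $X$ of size $\omega_1$. Then
$$X+M(y,\Pi)=y+\bigcup_{x\in X}M(x,\Pi)$$
is meager for all $y$ and $\Pi$. So $X$ is meager-additive, and hence has strong measure zero [BJ, Chapter 8]. This contradicts the Borel conjecture.

Next apply Theorem 2(ii), with $\nu=\mathfrak b$, to the $\sigma$-ideal of $\le^*$-bounded subsets of $\omega^\omega$. It covers $\omega^\omega$ by $\mathfrak b$ sets whose subsets of size $\mathfrak b$ are bounded. Closing these sets under finite maxima preserves this property, so none of them is finitely dominating. By a theorem of Mildenberger ([Mi], see also [MST]), fewer than $\mathfrak g$ sets which are not finitely dominating cannot cover $\omega^\omega$. Thus $\mathfrak g\le\mathfrak b$. $\square$

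**Corollary 17.** *(a) In the Laver, Mathias and Miller models, both $\mathcal M$ and $\mathcal N$ are chaotic over the ground model.*

*(b) For each of $\mathcal I=\mathcal M$ and $\mathcal I=\mathcal N$, there is a ccc extension in which $\mathsf{add}(\mathcal I)=\omega_1$, $\mathsf{cof}(\mathcal I)=\omega_2$, and $\mathcal I$ is not chaotic over the ground model.*

*Proof.* (a) The Borel conjecture holds in the first two models, and $\mathfrak b<\mathfrak g$ in the third (see [BJ], [Bl]). Each real appears at an intermediate stage of the iteration, so Theorem 15(b) applies.

(b) By [BK] for $\mathcal M$ and [BuK] for $\mathcal N$, any partial order in which countable sets have strict upper bounds is isomorphic to a base of $\mathcal I$ in some ccc extension. Take $\omega_1\times\omega_2$, and use the first paragraph of the proof of Theorem 15. $\square$

Three questions remain. We do not know whether the stronger conclusion of Theorem 7 holds for $\mathcal N$. We have not determined which families $\mathcal A$ can occur in Theorem 13. Finally, Theorem 15 leaves open whether infinite type implies chaos in a proper, non-ccc extension all of whose reals are generated by a single new real.
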